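\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F^{+}}
\newcommand{\T}{\mathcal T}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{Hierarchical Clustering for Euclidean Data at Every Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Moseley--Wang objective for hierarchical clustering of points in $\mathbb R^d$. Under the Gaussian kernel with smallest similarity $\delta$, \citet{CCNY} obtained a $(1+\delta)/3$-approximation. Later work gave an approximation scheme for constant $\delta$, and the ratio $0.585$ in general. We give a polynomial-time $0.635$-approximation that holds for every $d$ and $\delta$, and in fact for arbitrary similarities. In every fixed dimension we give an approximation scheme for all monotone distance-based similarities. For the Gaussian kernel, the ratio $0.635$ can be reached in time $nd\cdot\poly(1/\delta)$. In contrast, under SETH no algorithm running in time $n^{2-\gamma}\poly(d,\log(1/\delta))$ improves on $1/3$ by a constant.
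\end{abstract}

\section{Introduction}\label{sec:intro}

A hierarchical clustering of a set $V$ of $n$ points is a rooted tree $\T$ with leaf set $V$. \citet{Dasgupta} proposed to judge such trees by an objective function, and \citet{MW} introduced its maximization form. Given similarities $w_{ij}\ge0$, the goal is to maximize
\[
\F(\T)=\sum_{i<j}w_{ij}\,\bigl(n-|T(i,j)|\bigr),
\]
where $T(i,j)$ is the set of leaves below the least common ancestor of $i$ and $j$. Average-linkage and a random tree both achieve $1/3$ of the optimum.

\citet*{CCNY} considered Euclidean data, where $w_{ij}$ is a decreasing function of the distance between two vectors. Their main theorem concerns the Gaussian kernel: the near-linear time algorithm \textsc{Projected Random Cut} has ratio $(1+\delta)/3$, where $\delta=\min_{i,j}w_{ij}$. The gain over $1/3$ disappears as the bandwidth shrinks. They also showed that high-dimensional Gaussian kernels with small bandwidth can imitate general inputs, and they asked what can be gained when the dimension is small.

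Two later results improved this ratio. For general similarities, a line of work \citep{CCN,Bisect} led to the $0.585$-approximation of \citet*{AAV}, which to our knowledge is the best published. \citet{Sketches} gave an approximation scheme for inputs in which a constant fraction of the similarities are within a constant factor of the largest. This covers $\delta=\Omega(1)$ and some low-dimensional inputs, but not data that is spread out relative to the bandwidth. In this paper \emph{we improve the ratio without any assumption on the bandwidth}.

\paragraph{Contributions.}
We begin with fixed dimension. In Section~\ref{sec:fixed} we give a polynomial-time $(1-\eps)$-approximation for every fixed $d$ and $\eps$ and \emph{every} monotone distance-based similarity. This answers the first open problem of \citet{CCNY}.

Our main result, in Section~\ref{sec:high}, is a $0.635$-approximation called \textsc{Biased Projected Cut}. It works in any dimension, and indeed for arbitrary nonnegative similarities. The algorithm of \citet{AAV} computes a bisection and splits both halves at random. We instead use the semidefinite program for the bisection at \emph{every} level of the tree. Rounding loses on a pair only when the program makes its endpoints positively correlated, and the lower levels then profit from that same correlation.

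Finally, we consider running time under the Gaussian kernel. The ratio $0.635$ is attainable in time $nd\cdot\poly(1/\delta)$, which is almost linear for $\delta\ge n^{-o(1)}$ (Section~\ref{sec:fast}). One might hope for a fast algorithm that beats $1/3$ at all bandwidths. In Section~\ref{sec:hard} we rule this out under the Strong Exponential Time Hypothesis (SETH). Thus, when $\delta$ is unrestricted, the ratio $1/3$ of \textsc{Projected Random Cut} is optimal among truly subquadratic algorithms.

\paragraph{Further related work.}
Hyperplane rounding was first applied to $\F$ by \citet{CCN}, and bisections by \citet{Bisect}, who also proved APX-hardness under the Small Set Expansion hypothesis. We take from \citet{RT} the conditioning of a bisection relaxation (see also \citealp{BRS}) and the bias-preserving threshold cut. Damping the biases is an idea of \citet{ABG}. Section~\ref{sec:fixed} uses the tree sketches of \citet{Sketches} and shifted quadtrees as in \citet{Arora}. Its rounding extends the conditioning method for dense instances \citep{YZ} to many scales; \citet{RWZ} give another common treatment of dense and sparse instances. Section~\ref{sec:fast} follows the sample-and-extend approach of \citet{GGR}.

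\paragraph{Open problems.}
We do not determine the optimal polynomial-time ratio in unbounded dimension, and our polynomials have large degree. (1) Can the ratio $2/3$ be reached? The pairwise analysis of Section~\ref{sec:high} cannot go beyond $0.655$. (2) Is there a near-linear time approximation scheme in fixed dimension for all monotone similarities?

\section{Preliminaries}\label{sec:prelim}

\paragraph{Euclidean data.}
Similarities on $v_1,\dots,v_n\in\mathbb R^d$ are \emph{monotone distance-based} if $w_{ij}=g(\|v_i-v_j\|_2)$ for a non-increasing $g:[0,\infty)\to[0,1]$. The Gaussian kernel with bandwidth $\sigma$ is $g(r)=e^{-r^2/2\sigma^2}$. Ratios of randomized algorithms are in expectation. We count an evaluation of $g$ as one operation, and we ignore the arbitrarily small additive error made in solving convex programs.

\paragraph{General bounds.}
Let $W=\sum_{i<j}w_{ij}$, and let $\OPT$ be the maximum of $\F$. Trees need not be binary, since refining a tree never decreases $\F$. Writing $\mathcal E^k_{ij}$ for the event $k\notin T(i,j)$, we have
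\begin{equation}\label{eq:triples}
\F(\T)=\sum_{i<j}w_{ij}\sum_{k\ne i,j}\mathbf 1[\mathcal E_{ij}^k].
\end{equation}
A binary tree satisfies exactly one of the three events of each triple, so a random tree shows that $\OPT\ge(n-2)W/3$. An additive loss of $O(\eps nW)$ is therefore a relative loss of $O(\eps)$. We assume that $n$ is large in terms of $\eps$, as otherwise exhaustive search applies. We will also use the following bound.

\begin{theorem}[\citealp{AAV}]\label{thm:aav}
For even $n$, there is a partition of $V$ into two equal halves such that the pairs lying within a half have total weight at least $\OPT/n$.
\end{theorem}

\paragraph{Sketches.}
Let $H$ be a rooted tree, whose nodes we call labels. A labeling $x:V\to H$ defines a hierarchical clustering, in which $i$ is attached as a child of $x_i$. Suppose that a fraction $\pi_c$ of the points has label $c$. Let $K_\pi(c,c')\in[0,1]$ be the total of $\pi$ outside the subtree rooted at the least common ancestor of $c$ and $c'$. The clustering then has value $n\sum_{i<j}w_{ij}K_\pi(x_i,x_j)$. The next lemma is a version of Theorem~3.1 of \citet{Sketches}.

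\begin{lemma}\label{lem:sketch}
From a binary tree $\T$ one can compute a tree $H$ with $q\le6/\eps$ labels and a labeling of value at least $\F(\T)-3\eps nW$.
\end{lemma}
\begin{proof}
Call a node big if it has more than $\eps n$ leaves below it. Say that a point hangs from its lowest big ancestor; at most $2\eps n$ points hang from any node. The big nodes form a tree with fewer than $1/\eps$ leaves, which splits into at most $2/\eps$ non-branching downward paths. Cut each path into segments, ending a segment as soon as $\eps n$ points hang from it. There are at most $3/\eps$ segments, each with at most $3\eps n$ points. Contract every segment and give it a new child, which is the label of its points.

Two points with the same label now lie in a subtree of size at most $3\eps n$. For any other pair the least common ancestor in $\T$ is big, and $T(i,j)$ gains only points hanging from the segment of that ancestor.
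\end{proof}

\paragraph{Local distributions.}
A \emph{level-$R$ solution} $\mu$ over $q$ labels gives a joint distribution of $(x_i)_{i\in A}$ for every $A\subseteq V$ with $|A|\le R+2$, consistently on intersections. For constant $q$ and $R$ these form a polytope of polynomial size, the Sherali--Adams relaxation. Mutual information under $\mu$ obeys the chain rule
\begin{equation}\label{eq:chain}
\sum_{t=1}^{R}I(x_i;x_{k_t}\mid x_{k_1},\dots,x_{k_{t-1}})\le\ln q .
\end{equation}
By Pinsker's inequality, the law of $(x_i,x_j)$ is within total variation distance $\sqrt{I(x_i;x_j)/2}$ of the product of its marginals.

\section{Hierarchical Clustering in Fixed Dimension}\label{sec:fixed}

Call symmetric weights $u$ \emph{ultrametric} if $u_{ik}\ge\min(u_{ij},u_{jk})$ for all distinct $i,j,k$. Equivalently, every threshold on $u$ defines a partition of $V$. We show (i) that in fixed dimension most similarities are dominated by ultrametric weights of comparable total, and (ii) that local distributions can be rounded almost perfectly against ultrametric weights. Together these give the approximation scheme.

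\begin{lemma}\label{lem:major}
Let $w$ be monotone distance-based in $\mathbb R^d$, and let $N=\lceil 2d/\eps\rceil^d$. One can sample ultrametric weights $\hat w$ such that $\Pr[\hat w_{ij}<w_{ij}]\le\eps$ for every pair, and $\sum_{i<j}\hat w_{ij}\le2NW$ always.
\end{lemma}
\begin{proof}
Let $M=2\sqrt d/\eps$, and let $2^{h_0}$ be at least $M$ times the diameter of the data. Take the nested grids of sides $2^h$, $h\le h_0$, with a common shift uniform in $[0,2^{h_0})^d$. Let $\ell_{ij}$ be the smallest side of a grid cube containing $v_i$ and $v_j$. It is $0$ if the points coincide and $\infty$ if there is no such cube. With $g(\infty)=0$ and $m_i=\max_{k\ne i}w_{ik}$, put
\[
\hat w_{ij}=\min\{g(\ell_{ij}/M),\,m_i,\,m_j\}.
\]
These weights are ultrametric. For a pair at distance $r>0$, the grid whose side lies in $(Mr/2,Mr]$ separates the pair with probability at most $2\sqrt d/M=\eps$. If it does not, then $\ell_{ij}\le Mr$ and $\hat w_{ij}\ge w_{ij}$. Coincident points also have $\hat w_{ij}\ge w_{ij}$.

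Fix a threshold $z>0$, and let $\deg(i)$ count the $k\neq i$ with $w_{ik}>z$. A class $Q$ of the relation $\hat w>z$ with $|Q|\ge2$ lies in a cube of some side $\ell$ with $g(\ell/M)>z$. Cut this cube into $N$ subcubes of diameter at most $\ell/M$. If the subcube of $i\in Q$ holds $b$ points of $Q$, then $\deg(i)\ge b-1$. Also $\deg(i)\ge1$, because $m_i>z$. So $\deg(i)\ge b/2$, and Cauchy--Schwarz gives $\sum_{i\in Q}\deg(i)\ge|Q|^2/2N$. Hence the pairs with $\hat w>z$ are at most $2N$ times as many as those with $w>z$. Integrating over $z$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:round}
For all $q$ and $\xi>0$ there is $R$ with the following property. Given positive ultrametric weights $u$ and a level-$R$ solution $\mu$, one can sample in polynomial time a labeling $y$ such that each $y_i$ has the law of $x_i$ and
\[
\sum_{i<j}u_{ij}\Delta_{ij}\le\xi\sum_{i<j}u_{ij}.
\]
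Here $\Delta_{ij}$ is the total variation distance between the laws of $(y_i,y_j)$ and $(x_i,x_j)$.
\end{lemma}
\begin{proof}
At the cost of a factor $2$ in $\xi$, round $u$ down to powers of two. Let $D_i=\sum_{j\ne i}u_{ij}$ and $U=\sum_{i<j}u_{ij}$. The constants $\Lambda$ and $\kappa$ below are chosen at the end.

\emph{Equalizing degrees.} We claim that for $D\le D_j$, the total weight from $j$ to the points of degree less than $D$ is at most $D$. Let $i^*$ be the one among these points that maximizes $u_{i^*j}$. Every other such $i$ has $u_{ij}\le u_{ii^*}$, so the total is at most $D_{i^*}$, as claimed. Now sort the points into buckets according to the interval $[\Lambda^{t+\omega},\Lambda^{t+1+\omega})$ containing their degree, where $t\in\mathbb Z$ and $\omega$ is uniform in $[0,1]$. By the claim, the expected weight from $j$ to lower buckets is at most $D_j\int_0^1\Lambda^{-z}dz\le D_j/\ln\Lambda$. Pairs in different buckets thus have expected weight at most $2U/\ln\Lambda$. We give up on these pairs and round each bucket separately. Fix a bucket, with degrees in $[D,\Lambda D)$.

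\emph{The rounding.} For every value $2^h$ of $u$, a \emph{cell of level $h$} is a class, of size at least two, of the relation $u\ge2^h$ on the bucket. The cells containing $i$ form a chain, which we order by increasing level. Each cell $C$ of level $h$ independently draws a geometric number $N_C\in\{0,1,\dots\}$ with mean $\lambda_C=\kappa2^h|C|/D$. It then draws $N_C$ uniform \emph{seeds} from $C$, with replacement. The expected number of seeds along the chain of $i$ is
\[
\sum_{C\ni i}\lambda_C\le4\kappa D_i/D\le4\kappa\Lambda .
\]
The \emph{list} of $i$ consists of the first $R$ of these seeds. The lists form a forest under common prefixes. Going down this forest, sample a value for each seed from $\mu$, conditioned on the values of its predecessors. Then sample each $y_i$ from $\mu$ conditioned on the values in its list. Clearly $y_i$ has the law of $x_i$.

\emph{The error.} For a cell $C$, let $Z_C$ be the variables of the listed seeds of $C$ and of the cells before it. Let $\mathcal G_C$ be the event that there are fewer than $R$ such seeds. By Markov's inequality, $\mathcal G_C$ fails with probability at most $4\kappa\Lambda/R$.

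Let $C(i,j)$ be the last cell containing both $i$ and $j$; its level is $\log_2u_{ij}$. Given the seeds and the values of $Z_{C(i,j)}$, the labels $y_i$ and $y_j$ are independent and have the same conditional marginals as under $\mu$. Pinsker's inequality gives
\begin{equation}\label{eq:delta}
\Delta_{ij}\le\frac{4\kappa\Lambda}R+\sqrt{I_{ij}/2},\qquad
I_{ij}=\E\bigl[\mathbf 1[\mathcal G_{C(i,j)}]\,I(x_i;x_j\mid Z_{C(i,j)})\bigr],
\end{equation}
where the expectation is over the choice of seeds.

Apply \eqref{eq:chain} to the list of $i$. Let $J_s$ be the expected term contributed by the $(s+1)$-st seed of a cell $C\ni i$, given that it is drawn; the term is zero if this seed is not listed. A geometric variable satisfies $\Pr[N_C>s]=\lambda_C\Pr[N_C=s]$. So the expected contribution of $C$ is
\[
\sum_s\Pr[N_C>s]J_s=\lambda_C\sum_s\Pr[N_C=s]J_s
=\frac{\lambda_C}{|C|}\sum_{j\in C}\E\bigl[\mathbf 1[\mathcal G_C]\,I(x_i;x_j\mid Z_C)\bigr].
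\]
Summing over $C\ni i$ and keeping only the terms with $C=C(i,j)$, we get $\sum_ju_{ij}I_{ij}\le D_i\ln q/\kappa$, where $j\neq i$ ranges over the bucket. Now \eqref{eq:delta} and Cauchy--Schwarz yield
\[
\sum_{i<j}u_{ij}\Delta_{ij}\le U\Bigl(\frac2{\ln\Lambda}+\sqrt{\frac{\ln q}{2\kappa}}+\frac{4\kappa\Lambda}R\Bigr).
\]
Choose $\Lambda$ and $\kappa$ large, and then $R$ large.
\end{proof}

\begin{theorem}\label{thm:fixed}
For all fixed $d$ and $\eps>0$ there is a polynomial-time $(1-\eps)$-approximation for $\F$ under any monotone distance-based similarity measure on $\mathbb R^d$.
\end{theorem}
\begin{proof}
Assume $W>0$. We try all the polynomially many choices of $H$ and $\pi$ in Lemma~\ref{lem:sketch} and keep the best output. For each choice, maximize $n\sum_{i<j}w_{ij}\E_\mu K_\pi(x_i,x_j)$ over level-$R$ solutions, subject to
\[
\sum_i\mu(x_i=c)=\pi_cn,\qquad\sum_{i,j}\mu(x_i=x_j=c)=(\pi_cn)^2\qquad\text{for all }c.
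\]
For the right choice, this linear program has value at least $\OPT-3\eps nW$. Round it by Lemma~\ref{lem:round} with $u=\hat w+W/n^2$. These weights are ultrametric and have total $U\le(2N+1)W$.

By Lemma~\ref{lem:major}, $\E\sum_{i<j}w_{ij}\Delta_{ij}\le\eps W+(2N+1)\xi W$. Next let $\pi'_c$ be the fraction of points with $y_i=c$. Its mean is $\pi_c$, and by the second constraint its variance is at most
\[
\frac2{n^2}\sum_{i<j}\Delta_{ij}\le\frac{2\xi U}W\le2(2N+1)\xi .
\]
Since $|K_{\pi'}-K_\pi|\le\sum_c|\pi'_c-\pi_c|$, the clustering defined by $y$ has expected value at least
\[
\OPT-nW\Bigl(4\eps+(2N+1)\xi+q\sqrt{2(2N+1)\xi}\Bigr).
\]
For $\xi$ small in terms of $d$ and $\eps$, this is $(1-O(\eps))\OPT$.
\end{proof}

\section{Hierarchical Clustering in High Dimensions}\label{sec:high}

In this section the similarities are arbitrary. We may assume that $n$ is even, since adding an isolated point and deleting it at the end costs at most $W$.

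Our relaxation is over level-$R$ solutions with labels $\pm1$. It maximizes $\sum_{i<j}w_{ij}\,\mu(x_i=x_j)$ subject to two requirements. After conditioning on the values of any set of fewer than $R$ variables, $\sum_i\E_\mu x_i$ must be zero, and the covariance matrix of $x$ must be positive semidefinite. Multiplying by the probability of the conditioning event turns these into linear and semidefinite constraints; the second says that the moment matrix of $(1,x)$ is positive semidefinite. So this is a semidefinite program of size $n^{O(R)}$. By Theorem~\ref{thm:aav} its value is at least $\OPT/n$.

Algorithm~\ref{alg:bpc} rounds it. Here $\Phi$ is the standard normal distribution function, and $\ell=\lceil\log_2(1/\eps)\rceil$.

\begin{algorithm}[ht]
\caption{\textsc{Biased Projected Cut}}\label{alg:bpc}
\begin{algorithmic}[1]
\STATE Solve the relaxation to obtain $\mu$.
\STATE Pick $t\in\{0,\dots,R-1\}$ uniformly, and $t$ independent uniform points. Sample their values from $\mu$ and condition on them.
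\STATE Add noise: independently replace each $x_i$ by a uniform sign with probability $\eps$.
\STATE Let $\beta_i$ be the resulting means and $\rho_{ij}$ the resulting correlation coefficients. Find unit vectors $r_i$ with $\langle r_i,r_j\rangle=\rho_{ij}$.
\STATE With probability $0.935$ set $\tau_i=\Phi^{-1}(\frac{1+\beta_i}2)$ for all $i$. Otherwise set $\tau_i=0$ for all $i$.
\STATE Draw independent standard Gaussian vectors $\mathbf g_0,\dots,\mathbf g_\ell$. Give point $i$ the string
\[
\bigl(\mathbf 1[\langle\mathbf g_0,r_i\rangle\le\tau_i],\ \mathbf 1[\langle\mathbf g_1,r_i\rangle\le0],\ \dots,\ \mathbf 1[\langle\mathbf g_\ell,r_i\rangle\le0]\bigr).
\]
\RETURN the prefix tree of these strings, refined arbitrarily to a binary tree.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $R$ such that \textsc{Biased Projected Cut} is a $(0.636-O(\eps))$-approximation for $\F$ under arbitrary nonnegative similarities. In particular, there is a polynomial-time $0.635$-approximation for the Gaussian kernel in every dimension and at every bandwidth.
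\end{theorem}

The proof reduces to an inequality about a single pair, which we state now and prove afterwards.

\begin{lemma}\label{lem:pair}
Let $x,x'$ be non-constant $\pm1$ variables with means $\beta,\beta'$ and correlation $\rho\in(-1,1)$, and let $a=\Pr[x=x']$. Let $G,G'$ be standard Gaussians with correlation $\rho$. Put $\tau=\Phi^{-1}(\frac{1+\beta}2)$ and $\tau'=\Phi^{-1}(\frac{1+\beta'}2)$, and let
\[
p=\Pr\bigl[\mathbf 1[G\le\tau]=\mathbf 1[G'\le\tau']\bigr],\qquad p_0=\frac12+\frac{\arcsin\rho}\pi .
\]
Then
\[
\frac{0.935\,p+0.065\,p_0}{2-p_0}\ge0.636\,a .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_{ij}$ be the probability that $x_i=x_j$ after Step 3. Conditioning preserves this probability on average, and the noise lowers it by at most $\eps$. Hence
\begin{equation}\label{eq:value}
\E\sum_{i<j}w_{ij}a_{ij}\ge\OPT/n-\eps W .
\end{equation}
The noise keeps $\sum_i\beta_i=0$ and keeps the covariance matrix positive semidefinite. It also makes $|\rho_{ij}|<1$ for $i\neq j$.

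Before the noise, Pinsker's inequality gives $|\mathrm{Cov}(x_i,x_k)|\le\sqrt{2I(x_i;x_k)}$. The noise shrinks the covariances of distinct variables and makes each variance at least $\eps$. So \eqref{eq:chain} and Jensen's inequality give, for every fixed $i$,
\begin{equation}\label{eq:global}
\E\sum_{k\ne i}|\rho_{ik}|\le\frac n\eps\sqrt{\frac{2\ln2}R}.
\end{equation}

Fix the outcome of Step 2, and fix distinct $i,j,k$. Let $P_k$ be the probability that their three strings are not all equal and that $i$ and $j$ agree at the first position where the three differ. This event implies $\mathcal E^k_{ij}$. The number $P_k$ is a continuous function of $(\beta_i,\beta_j,\beta_k,\rho_{ij},\rho_{ik},\rho_{jk})$ on the compact set of all means and correlation matrices. Let $P(\beta_k)$ be its value when $\rho_{ik}$ and $\rho_{jk}$ are replaced by $0$. By uniform continuity there is $C$, depending only on $\eps$, such that
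\[
P_k\ge P(\beta_k)-\eps-C(|\rho_{ik}|+|\rho_{jk}|).
\]

When both correlations vanish, the string of $k$ is independent of the strings of $i$ and $j$. So $P$ is affine in $\beta_k$, and $\sum_{k\in V}P(\beta_k)=nP(0)$. For $\beta_k=0$ the string of $k$ is uniform. The strings of $i$ and $j$ agree in position $0$ with probability $\bar p=0.935p+0.065p_0$, in the notation of Lemma~\ref{lem:pair}. They agree in each later position independently with probability $p_0$. Therefore
\[
P(0)=\frac{\bar p}2\sum_{h=0}^\ell\Bigl(\frac{p_0}2\Bigr)^h\ge\frac{\bar p}{2-p_0}-\eps\ge0.636\,a_{ij}-\eps .
\]
Omitting $k=i$ and $k=j$ from the sum costs at most $2$. Take $R$ so large that $C$ times the right side of \eqref{eq:global} is at most $\eps n$. Then \eqref{eq:triples} and \eqref{eq:value} give $\E\,\F\ge0.636\,\OPT-O(\eps nW)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $s=\arcsin(\rho)/\pi$, let $S=\sqrt{(1-\beta^2)(1-\beta'^2)}$, and let $L=a-p$ be the rounding loss. Note that $a=(1+\beta\beta'+\rho S)/2$. The claim rearranges to
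\begin{equation}\label{eq:star}
0.935\,L\le0.0325+0.065\,s+(0.636\,s-0.019)\,a.\tag{$\star$}
\end{equation}

\emph{Constraints on the pair.} Let $P_{\pm\pm}$ be the joint probabilities of $(x,x')$, and let $\chi=P_{++}P_{--}-P_{+-}P_{-+}=\rho S/4$. We have $\Pr[x=1]\Pr[x'=-1]=P_{+-}+\chi$, and similarly with the signs exchanged. For $\rho>0$ it follows that
\[
\chi^2/\rho^2=S^2/16=(P_{+-}+\chi)(P_{-+}+\chi)\ge\chi(\chi+1-a),
\]
that is, $\chi(1-\rho^2)\ge(1-a)\rho^2$. Since $\chi\le a^2/4$, this gives
\begin{equation}\label{eq:pos}
a\ge\frac{2\rho}{1+\rho}\qquad(\rho\ge0).
\end{equation}
For $\rho=-r<0$, the same two inequalities applied to $(x,-x')$ give
\begin{equation}\label{eq:neg}
a\le\frac{1-r}{1+r},\qquad S(1-r)\ge\frac{4ar}{1+r}.
\end{equation}

\emph{Gaussian estimates.} The number $\beta^2$ is the Gaussian measure of the square $[-|\tau|,|\tau|]^2$. In polar coordinates,
\[
1-\beta^2=\frac4\pi\int_0^{\pi/4}e^{-\tau^2/(2\cos^2\theta)}\,d\theta .
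\]
This is at least $e^{-\tau^2}$. It is also log-convex in $\tau^2$, equals $1$ at $\tau=0$, and is less than $0.089<e^{-12/5}$ at $\tau=2$. Hence
\begin{equation}\label{eq:gauss}
e^{-\tau^2}\le1-\beta^2\quad\text{for all }\tau,\qquad 1-\beta^2\le e^{-3\tau^2/5}\quad\text{for }|\tau|\le2 .
\end{equation}

\emph{Case 1: $\rho=-r<0$.} Let $c_k$ and $c'_k$ be the normalized Hermite coefficients of $\mathrm{sign}(\tau-G)$ and $\mathrm{sign}(\tau'-G')$. Then $\sum_{k\ge1}c_k^2=1-\beta^2$, and $c_1^2=\frac2\pi e^{-\tau^2}\le\frac2\pi(1-\beta^2)$ by \eqref{eq:gauss}. The same holds for $c'$. So the covariance of the two signs satisfies
\[
\Bigl|\sum_{k\ge1}\rho^kc_kc_k'\Bigr|\le(r-r^2)|c_1c_1'|+r^2\sum_{k\ge1}|c_kc_k'|\le S\Bigl(\frac2\pi(r-r^2)+r^2\Bigr).
\]
The signs have means $\beta$ and $\beta'$, while $\mathrm{Cov}(x,x')=-rS$. With \eqref{eq:neg} we obtain
\[
-L\ge\Bigl(1-\frac2\pi\Bigr)\frac{Sr(1-r)}2\ge2\Bigl(1-\frac2\pi\Bigr)\frac{ar^2}{1+r}.
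\]
The power series of $\arcsin$ has nonnegative coefficients, so $|s|\le\bar s:=0.32r+0.18r^3$. For \eqref{eq:star} it is thus enough that
\[
0.67\,\frac{ar^2}{1+r}+0.065\Bigl(\frac12-\bar s\Bigr)-(0.636\,\bar s+0.019)\,a\ge0 .
\]
The left side is affine in $a$ and nonnegative at $a=0$. At $a=\frac{1-r}{1+r}$ it equals $\frac{1-r}{(1+r)^2}$ times
\[
0.0135-0.14582\,r+0.53408\,r^2-0.07938\,r^3-0.10278\,r^4 .
\]
For $r\le1/2$ this is at least $0.0135-0.146r+0.46r^2$, which has negative discriminant. For $r\ge1/2$ it is at least $0.35r^2-0.146r>0$.

\emph{Case 2: $\rho\ge0$.} The derivative of the bivariate normal distribution function with respect to the correlation is the density. Hence $L=\int_0^\rho(S/2-f(u))\,du$, where
\[
f(u)=\frac{1}{\pi\sqrt{1-u^2}}\exp\Bigl(-\frac{\tau^2-2u\tau\tau'+\tau'^2}{2(1-u^2)}\Bigr)
\ge\frac1{\pi\sqrt{1-u^2}}\exp\Bigl(-\frac{\tau^2+\tau'^2}{2(1-u)}\Bigr).
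\]
We claim that $L\le\bar L(\rho)$, where $\bar L$ is the piecewise linear function with $\bar L(0)=0$ and the slopes listed in Table~\ref{tab}. If $|\tau|>2$ or $|\tau'|>2$, then $S<0.3$, and $L\le0.15\rho$ suffices. Otherwise \eqref{eq:gauss} gives
\[
f(u)\ge\frac{S^{5/(3(1-u))}}{\pi\sqrt{1-u^2}} .
\]
For each of the first three intervals $[\rho_0,\rho_1]$, the table lists numbers
\[
c\le\frac1{\pi\sqrt{1-\rho_0^2}},\qquad m\ge\frac5{3(\rho_1-\rho_0)}\ln\frac{1-\rho_0}{1-\rho_1}.
\]
The exponent $5/(3(1-u))$ is increasing, so its average over any initial part of the interval is at most $m$. By Jensen's inequality, the average of $S/2-f(u)$ over that part is at most
\[
\max_{S\ge0}\Bigl(\frac S2-cS^m\Bigr)=\frac{m-1}{2m}(2cm)^{-1/(m-1)},
\]
which is at most the listed slope. On the last interval we use $S/2-f\le1/2$. This proves the claim.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
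\toprule
Interval & $c$ & $m$ & Slope of $\bar L$ & $\bar L$ at the ends & $\rho_*$ & Tangent at the ends\\
\midrule
$[0,0.3]$ & $1/\pi$ & $2$ & $0.197$ & $0,\ 0.0591$ & $0.3$ & $0.0079,\ 0.0625$\\
$[0.3,0.5]$ & $1/3$ & $2.81$ & $0.228$ & $0.0591,\ 0.1047$ & $0.4$ & $0.0602,\ 0.1060$\\
$[0.5,0.8]$ & $0.367$ & $5.1$ & $0.292$ & $0.1047,\ 0.1923$ & $0.6$ & $0.1058,\ 0.2029$\\
$[0.8,1]$ & -- & -- & $0.5$ & $0.1923,\ 0.2923$ & $0.8$ & $0.2156,\ 0.3094$\\
\bottomrule
\end{tabular}
\caption{The bound $\bar L$, and lower bounds on the tangent to $B$ at $\rho_*$.}\label{tab}
\end{table}

If $0.636s<0.019$, then $\rho<0.1$. The right side of \eqref{eq:star} is then smallest at $a=1$, where it equals $0.0135+0.701s\ge0.22\rho\ge\bar L(\rho)$. Otherwise, by \eqref{eq:pos}, it suffices to show that $\bar L\le B$, where
\[
B(\rho)=\frac1{0.935}\Bigl(0.0325+0.065\,s+(0.636\,s-0.019)\frac{2\rho}{1+\rho}\Bigr).
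\]
The function $B$ is convex. Indeed, $s$ is a power series in $\rho$ with nonnegative coefficients and no constant term, and the functions $-\rho/(1+\rho)$ and $\rho^k/(1+\rho)$, $k\ge2$, are convex. So $B$ lies above its tangents. For each interval, Table~\ref{tab} gives a tangent that exceeds $\bar L$ at both ends, and hence throughout.
\end{proof}

For $\beta=\beta'=0$ and $\rho=1/4$, the left side in Lemma~\ref{lem:pair} is less than $0.655\,a$, whatever the mixing weights. This is the limitation mentioned in the introduction.

\subsection{Gaussian Kernels with large \texorpdfstring{$\delta$}{delta}}\label{sec:fast}

When $\delta$ is not too small, it is enough to solve the relaxation on a sample.

\begin{theorem}\label{thm:fast}
Under the Gaussian kernel there is a $0.635$-approximation for $\F$ with running time $nd\cdot\poly(1/\delta)$.
\end{theorem}
\begin{proof}
Fix a small constant $\eps$. By the triangle inequality, $\delta_0=\min_jw_{1j}^4$ lies in $[\delta^4,\delta]$. Let $m=\lceil C/\delta_0^2\rceil$ for a large constant $C$. If $n\le m^2$, use Theorem~\ref{thm:main}. Otherwise split $V$ at random into batches of size $m$, leaving fewer than $m$ points over. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:sketch} to the first batch $Q$. This gives a tree $H$ with $q=O(1)$ labels and a labeling of $Q$, which we will imitate on the other batches.

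The kernel is positive semidefinite, so $w_{ij}=\langle\phi_i,\phi_j\rangle$ for unit vectors $\phi_i$. Put $\psi_i=(\phi_i,1)$. A fractional labeling $z$ of a set $A$ assigns each point a distribution over labels. Its \emph{profile} $\Psi=(\Psi_c)_c$ is given by
\[
\Psi_c=(\bar\phi_c,\pi_c)=\frac1{|A|}\sum_{i\in A}z_{ic}\psi_i .
\]
For an integral labeling, $\frac12\sum_{c,c'}\langle\bar\phi_c,\bar\phi_{c'}\rangle K_\pi(c,c')$ equals $\F/|A|^3$ up to $1/|A|$. This expression is an $O(1)$-Lipschitz function of the profile.

Let $\Psi^*$ be the profile on $Q$. For every other batch $Q'$, find the fractional labeling whose profile is nearest to $\Psi^*$. This is a convex quadratic program whose coefficients are kernel values on $Q\cup Q'$. Round it independently, which moves the profile by $O(m^{-1/2})$ in expectation. Label the leftover points arbitrarily. The total time is $nd\cdot\poly(m)$.

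The profiles of $Q'$ form a convex set with support function $h_{Q'}(y)=\frac1m\sum_{i\in Q'}\max_c\langle y_c,\psi_i\rangle$. Its distance from $\Psi^*$ is therefore at most $\sup_{\|y\|\le1}(h_Q(y)-h_{Q'}(y))$. Pair up the points of $Q$ and $Q'$. Swapping the pairs at random does not change the distribution of $(Q,Q')$. With independent uniform signs $\eta_i$ and $\eta_{ic}$, the expected supremum is thus at most
\[
\frac2m\,\E\sup_{\|y\|\le1}\sum_{i\in Q}\eta_i\max_c\langle y_c,\psi_i\rangle
\le\frac{2\sqrt2}m\,\E\sup_{\|y\|\le1}\sum_{i\in Q}\sum_c\eta_{ic}\langle y_c,\psi_i\rangle\le4\sqrt{q/m}.
\]
The first inequality is the contraction inequality of \citet{Maurer}. It states that $\E\sup_f\sum_i\eta_ih(f(i))\le\sqrt2\,\E\sup_f\sum_{i,c}\eta_{ic}f_c(i)$ for any class of functions $f$ into $\mathbb R^q$ and any $1$-Lipschitz $h:\mathbb R^q\to\mathbb R$. The second is Cauchy--Schwarz.

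Averaging over the batches, the profile on $V$ is within expected distance $O(m^{-1/2})$ of $\Psi^*$. So the output satisfies
\[
\frac{\E\,\F}{n^3}\ge(0.636-O(\eps))\frac{\E\,\OPT(Q)}{m^3}-O(m^{-1/2}).
\]
Restricting an optimal tree to $Q$ and using \eqref{eq:triples} gives $\E\,\OPT(Q)\ge\OPT\cdot\binom m3/\binom n3$. Since $\OPT\ge\delta\binom n3$, the error terms are at most $\eps\,\OPT/n^3$ when $C$ is large.
\end{proof}

\section{Hard Instances for Subquadratic Algorithms under Gaussian Kernel Similarity}\label{sec:hard}

We now show that $\poly(1/\delta)$ in Theorem~\ref{thm:fast} cannot be replaced by $\poly(\log(1/\delta))$, for any constant ratio above $1/3$. We assume SETH for randomized algorithms and rely on the following result.

\begin{theorem}[\citealp{KM}]\label{thm:km}
Assume SETH. For every $\gamma>0$ there is $c$ such that a closest pair among $n$ points of $\{0,1\}^d$, with $d=(\log n)^c$, cannot be found in time $O(n^{2-\gamma})$.
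\end{theorem}

\begin{theorem}\label{thm:hard}
Assume SETH, and let $\eps,\gamma>0$. No algorithm with running time $n^{2-\gamma}\poly(d,\log(1/\delta))$ is a $(\frac13+\eps)$-approximation for $\F$ under the Gaussian kernel, even for points in $\{0,1\}^d$.
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists, with $\gamma\le1/4$ and $\eps\le2/3$. We use it to find a closest pair. If there are at least $n^{1/4}$ closest pairs, then examining $O(n^{7/4})$ random pairs finds one with probability $0.9$. So assume that there are fewer.

Set $\sigma^2=1/(6\ln n)$. Then $\log(1/\delta)=O(d\log n)$, and each unit of Hamming distance divides the similarity by $n^3$. Scale the similarities so that closest pairs have weight $1$. All other pairs together then contribute at most $1$ to $\F$.

We \emph{split} a set $A$ of $m\ge\sqrt n$ points as follows. Run the algorithm on $A$ to get a binary tree, pick $h\in\{2,\dots,m-1\}$ uniformly, and partition $A$ into the maximal subtrees with at most $h$ leaves. A pair stays together with probability $(m-|T(i,j)|)/(m-2)$. This has two consequences.

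First, the expected number of pairs that stay together is $\binom m3/(m-2)=\frac13\binom m2$. Second, suppose that $A$ contains $b\ge1$ of the closest pairs. Putting all their endpoints in one subtree shows that $\OPT(A)\ge b(m-2n^{1/4})$. For large $n$, the expected number of closest pairs that stay together is therefore at least
\[
\frac{(\frac13+\eps)\,b\,(m-2n^{1/4})-1}{m-2}\ge\Bigl(\frac13+\frac\eps2\Bigr)b .
\]

A \emph{run} starts from $V$ and performs $k=\lfloor\gamma\log_3n\rfloor$ rounds. In each round, parts with fewer than $\sqrt n$ points are searched exhaustively and discarded, and all other parts are split. The parts left at the end are also searched exhaustively. Small parts contain at most $n^{3/2}$ pairs in total, and the final parts contain at most $3^{-k}n^2=O(n^{2-\gamma})$ pairs in expectation. So a run takes expected time $n^{2-\gamma}\poly(d,\log n)$.

The expected fraction of closest pairs that a run examines is at least $(\frac13+\frac\eps2)^k$. It therefore examines at least one with at least this probability. Hence $O((\frac13+\frac\eps2)^{-k})$ runs find a closest pair with probability $0.9$. Their total expected time is $n^{2-\gamma'}\poly(d,\log n)$, where $\gamma'=\gamma\log_3(1+3\eps/2)>0$. Stopping after ten times the expected time gives an algorithm that contradicts Theorem~\ref{thm:km}.
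\end{proof}

\end{document}
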